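# The Exact Worst-Case Performance of Han–Kobayashi Coding, with and without Common Information

Claude

*Autonomous unpublished manuscript*

### Abstract

We determine how far the Han–Kobayashi (HK) region can lie from the capacity region of a two-user discrete memoryless interference channel. On every channel, the HK sum rate is at least a fraction $1/\varphi\approx0.618$ of the sum capacity, where $\varphi$ is the golden ratio. The fraction is $2/3$ for one-sided channels, and it is $1/2$ for the whole region. These guarantees extend to the Jiang–Xin–Garg region for channels with common information, with no loss in the common rate. All three constants are optimal, already for deterministic channels, and none improves when the HK region is replaced by its $k$-letter extension for a fixed $k$. More generally, we find an explicit four-parameter family of regions that gives the exact worst case for every weighted sum rate.

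## I. INTRODUCTION

The interference channel (IC) goes back to Shannon [1]. Its standard inner bound is due to Han and Kobayashi [2], who built on the rate splitting of Carleial [3]. A compact description was obtained in [4]. The HK region is the capacity region under strong interference [5] and for a class of deterministic channels [6]. It is within one bit of capacity for the Gaussian IC [7], and within an explicit additive gap for a class of semi-deterministic ICs [8]. Its sum rate is also optimal near regular interference-free channels [9]. Each of these results needs special structure. For an arbitrary channel, the only multiplicative guarantee known to us is the factor $1/2$ given by time division.

Jiang, Xin and Garg [10] extended the HK region to the IC with common information (ICC). They suggested that their region might be tight and left the converse open. Nair, Xia and Yazdanpanah [11] later showed that the HK region is not tight. Their examples use two-letter inputs and improve certain unequally weighted sum rates by up to about two percent. Marton's region for the broadcast channel has recently been shown to be suboptimal as well [12]. It has remained unclear whether rate splitting is always nearly optimal or can lose a large part of the capacity.

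In this paper we answer this question exactly. The following are the worst-case ratios of the HK region to the capacity region over all finite alphabets.

| Criterion | Worst-case ratio |
|---|---|
| Sum rate | $1/\varphi=(\sqrt5-1)/2$ |
| Sum rate, one-sided channels | $2/3$ |
| Scaling of the whole region | $1/2$ |

For the lower bounds, we extract six single-letter distributions from an arbitrary code and time-share among them. Two of them use the auxiliary variable of Csiszár and Körner [13], as does the converse in [14] for a cognitive IC. For the upper bounds, we construct channels on which these six distributions are essentially all that rate splitting can use, while longer codes avoid almost all interference. The construction uses a random two-source extractor in the sense of Chor and Goldreich [15]. The longer codes repeat part of each input. Repetition also appears in the example of [11], and holding the interference fixed while the desired signal varies is the principle of blind interference alignment [16].

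Section II introduces the model. Section III proves the guarantees for the general ICC. Section IV treats special cases and defines the extremal regions. Section V constructs the matching channels, and Section VI concludes.

*Notations:* Logarithms are to base 2. For $j\in\{1,2\}$ we write $j'=3-j$. The vector $(r-\epsilon)^+$ has entries $\max\{r_j-\epsilon,0\}$. We put $\varphi=(1+\sqrt5)/2$, $\beta=\varphi^{-1}$ and $\alpha=\varphi^{-2}$, so that
$$\alpha+\beta=1,\qquad \alpha\beta=1-2\alpha .$$

## II. CHANNEL MODELS AND PRELIMINARIES

### A. The Interference Channel with Common Information

A channel is a transition law $W(y_1,y_2|x_1,x_2)$ on finite alphabets, used memorylessly. There are three independent uniform messages, of rates $R_0,R_1,R_2$. Sender $j$ knows messages $0$ and $j$, and receiver $j$ must decode both with vanishing average error probability. The capacity region is denoted by $\mathcal C(W)$. The ordinary IC is the case $R_0=0$. The channel is *one-sided* if the law of $Y_1$ depends only on $x_1$.

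Call a nonnegative triple $(R_0,R_1,R_2)$ *admissible* if, for some $n$, there are a finite random variable $S$ and inputs $X_1^n,X_2^n$, independent given $S$, such that
$$nR_j\le I(X_j^n;Y_j^n|S),\qquad n(R_0+R_j)\le I(SX_j^n;Y_j^n),\qquad j=1,2. \tag{1}$$
By Fano's inequality, with $S$ the common message, every point of $\mathcal C(W)$ is a limit of admissible triples.

### B. The Rate-Splitting Regions

Let $\mathcal P$ be the set of finite distributions $p(u_0)p(u_1,x_1|u_0)p(u_2,x_2|u_0)W(y_1,y_2|x_1,x_2)$. For such a distribution put
$$
\begin{aligned}
A_j&=I(X_j;Y_j|U_0U_1U_2), & D_j&=I(X_j;Y_j|U_0U_{j'}),\\
E_j&=I(X_jU_{j'};Y_j|U_0U_j), & G_j&=I(X_jU_{j'};Y_j|U_0),\\
F_j&=I(U_0X_jU_{j'};Y_j),
\end{aligned}
$$
and write $\mathbf v=(A_1,D_1,E_1,G_1;A_2,D_2,E_2,G_2)$.

The Jiang–Xin–Garg region $\mathcal R(W)$ is the closure of the set of triples $(R_0,\,p_1+q_1,\,p_2+q_2)$, with $R_0,p_j,q_j\ge0$, such that for some distribution in $\mathcal P$ and $j=1,2$,
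$$
\begin{gathered}
p_j\le A_j,\qquad p_j+q_j\le D_j,\qquad p_j+q_{j'}\le E_j,\\
p_j+q_j+q_{j'}\le\min\{G_j,\,F_j-R_0\}.
\end{gathered}\tag{2}
$$
It is contained in $\mathcal C(W)$ [10, Theorem 3]. We refer to $p_j$ and $q_j$ as the private and public rates. Distributions can be time-shared by including the time-sharing variable in $U_0$. This averages $\mathbf v$, and it makes each $F_j$ at least its average.

The slice $R_0=0$ of $\mathcal R(W)$ is the HK region $\mathcal H(W)$. For $\mathbf v\ge0$, let $\Pi(\mathbf v)$ be the set of $r=(r_1,r_2)\ge0$ satisfying the seven inequalities
$$
\begin{gathered}
r_j\le D_j,\qquad r_1+r_2\le G_j+A_{j'},\qquad r_1+r_2\le E_1+E_2,\\
2r_j+r_{j'}\le G_j+A_j+E_{j'},\qquad j=1,2.
\end{gathered}\tag{3}
$$
By [4], $\mathcal H(W)$ is the closure of the union of $\Pi(\mathbf v)$ over $\mathcal P$. We will use the following elementary fact:

$(\ast)$ If $r\ge0$ satisfies (3) up to an additive error $\epsilon$, then $(r-\epsilon)^+\in\Pi(\mathbf v)$.

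The $k$-letter extension is $\mathcal H_k(W)=\frac1k\mathcal H(W^{\otimes k})$. It is achievable and contains $\mathcal H(W)$. Since $(R_0,r)\in\mathcal R(W)$ implies $r\in\mathcal H(W)$, upper bounds on HK rates also hold in the presence of a common message.

## III. THE GENERAL INTERFERENCE CHANNEL WITH COMMON INFORMATION

### A. A Guarantee for Every Channel

*Theorem 1:* Let $W$ be any channel and let $(R_0,R_1,R_2)\in\mathcal C(W)$.

(a) $\mathcal R(W)$ contains $(R_0,R_1,0)$ and $(R_0,0,R_2)$, and hence $(R_0,R_1/2,R_2/2)$.

(b) $\mathcal R(W)$ contains a triple $(R_0,r_1,r_2)$ with $r_1+r_2\ge(R_1+R_2)/\varphi$.

*Remark 1:* Part (b) is a converse. It bounds the sum capacity of every IC by $\varphi$ times the HK sum rate, which is a computable single-letter quantity.

### B. Six Distributions

For $\gamma_1\in[0,R_2]$ and $\gamma_2\in[0,R_1]$, put $t_j=R_j-\gamma_{j'}$ and define the six vectors of Table I.

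**Table I**

| Row | Strategy | $(A_1,D_1,E_1,G_1)$ | $(A_2,D_2,E_2,G_2)$ |
|---|---|---|---|
| 1 | user 1 alone | $(R_1,R_1,R_1,R_1)$ | $(0,0,\gamma_1,\gamma_1)$ |
| 2 | user 2 alone | $(0,0,\gamma_2,\gamma_2)$ | $(R_2,R_2,R_2,R_2)$ |
| 3 | both private | $(t_1,t_1,t_1,t_1)$ | $(t_2,t_2,t_2,t_2)$ |
| 4 | 1 public, 2 private | $(0,t_1,0,t_1)$ | $(R_2,R_2,R_2,R_2)$ |
| 5 | 1 private, 2 public | $(R_1,R_1,R_1,R_1)$ | $(0,t_2,0,t_2)$ |
| 6 | both public | $(0,R_1,\gamma_2,R_1)$ | $(0,R_2,\gamma_1,R_2)$ |

*Lemma 1:* Let $(R_0,R_1,R_2)$ be admissible. There exist $\gamma_j\in[0,R_{j'}]$, $\Delta_j\in[0,R_j]$ and six distributions in $\mathcal P$ with the following properties. For $j=1,2$, modify row $j$ by subtracting $\Delta_j$ from $A_j,E_j$ and adding $\Delta_j$ to $E_{j'},G_{j'}$. Then:

1. The vector $\mathbf v$ of each distribution is entrywise at least the corresponding row.
2. For each distribution, $F_j-R_0$ is at least the $G_j$ entry of its row, except possibly when that entry is $t_j$ and $t_j=0$.
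3. If $W$ is one-sided, then $\gamma_2=0$.

*Proof:* Take $S,X_1^n,X_2^n$ as in (1), and let $T$ be independent and uniform on $\{1,\dots,n\}$. Put $Q=(S,T)$, $X_j=X_{jT}$ and $Y_j=Y_{jT}$. Then $X_1$ and $X_2$ are independent given $Q$. Define
$$c_j=I(X_j;Y_{j'}|X_{j'}Q),\qquad \ell_j=\tfrac1n I(X_j^n;Y_{j'}^n|X_{j'}^nS).$$
Memorylessness gives $\ell_j\le c_j$. Set
$$\delta_j=c_j-\ell_j,\qquad \gamma_j=\min\{\delta_j,R_{j'}\}.$$
For a one-sided channel $c_2=0$, which proves property 3.

Memorylessness, the chain rule and (1) give
$$I(X_j;Y_j|X_{j'}Q)\ge\tfrac1nI(X_j^n;Y_j^n|X_{j'}^nS)\ge R_j,\tag{4}$$
$$I(X_1X_2;Y_j|Q)\ge\tfrac1nI(X_1^nX_2^n;Y_j^n|S)\ge R_j+\ell_{j'},\tag{5}$$
$$I(X_1X_2;Y_j)\ge\tfrac1nI(SX_1^nX_2^n;Y_j^n)\ge R_0+R_j+\ell_{j'}.\tag{6}$$
Subtracting $c_{j'}$ from (5) and (6), we obtain
$$I(X_j;Y_j|Q)\ge R_j-\delta_{j'},\qquad I(QX_j;Y_j)\ge R_0+R_j-\delta_{j'}.\tag{7}$$
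Note that $t_j=\max\{R_j-\delta_{j'},0\}$.

*Rows 3–6.* Take $U_0=Q$. Take $U_j=X_j$ if user $j$ is public, and $U_j$ constant otherwise.

- If $U_{j'}$ is constant, then $D_j=G_j$ and $F_j$ are the two left sides in (7). Also $A_j=E_j=D_j$ when $U_j$ is constant.
- If $U_{j'}=X_{j'}$, then $D_j,G_j,F_j$ are the left sides of (4), (5), (6). The pair $(A_j,E_j)$ equals $(D_j,G_j)$ when $U_j$ is constant, and $(0,c_{j'})$ when $U_j=X_j$.

Since $c_{j'}\ge\gamma_{j'}$, these four rows follow.

*Row 1.* Let $V=(X_2^n,Y_2^{T-1},Y_{1,T+1}^n)$. Take $U_0=(Q,X_2)$, $U_1=V$ and $U_2$ constant. This distribution is in $\mathcal P$, because $X_2$ is a function of $U_0$ and $(Q,V)-(X_1,X_2)-(Y_1,Y_2)$ is a Markov chain.

Put $\ell=I(X_1;Y_2|VQ)$. Dropping $Y_{1,T+1}^n$ from the conditioning gives
$$n\ell\le\sum_i\big[H(Y_{2i}|Y_2^{i-1}X_2^nS)-H(Y_{2i}|X_{1i}X_{2i})\big]=n\ell_1 .$$
Next, sum the telescoping differences $H(Y_2^{i-1}Y_{1,i}^n|X_2^nS)-H(Y_2^{i}Y_{1,i+1}^n|X_2^nS)$ over $i$. This yields
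$$H(Y_1^n|X_2^nS)-H(Y_2^n|X_2^nS)=n\big[H(Y_1|VQ)-H(Y_2|VQ)\big].$$
The output entropies given both inputs are additive over time. Subtracting them and using (4), we get
$$I(X_1;Y_1|VQ)-\ell\ge R_1-\ell_1 .$$

Let $\Delta_1=\min\{\ell_1-\ell,R_1\}\ge0$. At receiver 1,
$$A_1=E_1=I(X_1;Y_1|VQ)\ge R_1-\Delta_1 .$$
Also $D_1=G_1\ge R_1$ by (4), and $F_1\ge R_0+R_1$ by (6). At receiver 2,
$$E_2=G_2=I(V;Y_2|QX_2)=c_1-\ell\ge\gamma_1+\Delta_1,$$
$$F_2=I(X_1X_2;Y_2)-\ell\ge R_0+R_2+\Delta_1\ge R_0+\gamma_1+\Delta_1 .$$
This proves row 1. Row 2 is symmetric. ∎

*Remark 2:* The number $\delta_j$ is the extra interference caused by replacing the code with a memoryless input. It is a loss when interference is treated as noise. While user $j'$ is idle, however, the same amount is available to carry public information to receiver $j'$. The constant $1/\varphi$ comes from balancing these two effects.

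### C. The Proof of Theorem 1

Since $\mathcal R(W)$ is compact, we may assume that $(R_0,R_1,R_2)$ is admissible.

Fix $R_0$. Call $(r_1,r_2;b_1,b_2)$, with $b_1,b_2$ real, *feasible* if there are a distribution in $\mathcal P$ and $p_j,q_j\ge0$ with $r_j=p_j+q_j$ such that (2) holds after $q_{j'}$ is replaced by $q_{j'}+b_{j'}$ in the constraints of receiver $j$. Thus $b_j$ is the spare capacity, possibly negative, for the public rate of user $j$ at receiver $j'$.

The feasible set is convex by time sharing. It is closed under lowering $b_j$, and under lowering $r_j$ while keeping $r_j\ge0$. If $b_1,b_2\ge0$, then $(R_0,r_1,r_2)\in\mathcal R(W)$.

Lemma 1 shows that the following points are feasible:
$$
\begin{aligned}
P_1&=(R_1,0;\gamma_1,0), & P_2&=(0,R_2;0,\gamma_2),\\
P_3&=(t_1,t_2;0,0), & P_4&=(t_1,R_2;-t_1,0),\\
P_5&=(R_1,t_2;0,-t_2), & P_6&=(R_1,R_2;-R_1,-R_2).
\end{aligned}
$$
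For $P_j$ with $j=1,2$, take $q_j=\Delta_j$ and $p_j=R_j-\Delta_j$. For the other points, make each rate wholly private or wholly public as in Table I. The exception in property 2 does not matter: if $t_1=0$, then $P_3$ and $P_4$ lie below $P_2$, and if $t_2=0$, then $P_3$ and $P_5$ lie below $P_1$.

The points $P_1$ and $P_2$ prove (a).

For (b), we may assume $R_1+R_2>0$ and normalize $R_1+R_2=1$. Put
$$s=\gamma_1+\gamma_2\le1,\qquad R_1=\tfrac12+x,\qquad \gamma_1=\tfrac s2+y,\qquad K=x^2+xy+y^2\ge0 .$$
We consider three mixtures, each with $b_1=b_2=0$, and compute the loss $1-r_1-r_2$ of each.

*First mixture.* The point $P_3$ has loss $s$.

*Second mixture.* Give $P_1,P_4,P_2,P_5$ the weights $t_1,\gamma_1,t_2,\gamma_2$, which sum to one. The sum rate is $R_1^2+R_2^2+\gamma_1t_1+\gamma_2t_2$. The loss is therefore
$$\tfrac12-\tfrac12s(1-s)-2K=\alpha+\tfrac12(s-\alpha)(s-\beta)-2K. \tag{8}$$

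*Third mixture.* For $s>0$, give $P_1,P_2,P_6$ weights proportional to $R_1\gamma_2,\ R_2\gamma_1,\ \gamma_1\gamma_2$. The loss is
$$\frac{sR_1R_2}{R_1\gamma_2+R_2\gamma_1+\gamma_1\gamma_2}=\frac{s(\frac14-x^2)}{\frac{s^2}4+\frac s2-y^2-2xy}. \tag{9}$$

Suppose that none of these has loss at most $\alpha$. The first mixture gives $s>\alpha$. Then (8) gives $4K<(s-\alpha)(s-\beta)$, so $s>\beta$. Using $1-2\alpha=\alpha\beta$, (9) gives
$$\alpha(y^2+2xy)>sx^2+\tfrac{\alpha}{4}s(s-\beta).$$
Moreover, $\frac32K-(y^2+2xy)=\frac12(3x^2-xy+y^2)\ge0$. Hence
$$s(s-\beta)<4(y^2+2xy)\le6K<\tfrac32(s-\alpha)(s-\beta).$$
Dividing by $s-\beta$ gives $s>3\alpha>1$, a contradiction. So some mixture has sum rate at least $1-\alpha=1/\varphi$. ∎

## IV. SOME SPECIAL CASES

### A. The Asymmetric Channel

By Theorem 1(a), $\mathcal R(W)$ and $\mathcal C(W)$ coincide when one private rate is zero. This is the asymmetric ICC of [10, Section IV-C]. Its capacity region was found by Liang *et al.* [14], so this case is not new.

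### B. One-Sided Interference

*Corollary 1:* If $W$ is one-sided, then $1/\varphi$ may be replaced by $2/3$ in Theorem 1(b).

*Proof:* Normalize as before. Now $\gamma_2=0$ and $t_1=R_1$. If $\gamma_1\le1/3$, use $P_3$. Otherwise mix $P_1$ and $P_4$ with weights proportional to $R_1$ and $\gamma_1$. Then $b_1=b_2=0$, and the loss is
$$\frac{R_1(1-R_1)}{R_1+\gamma_1}\le\frac{R_1(1-R_1)}{R_1+1/3}\le\frac13 .$$
The last step is equivalent to $(R_1-1/3)^2\ge0$. ∎

### C. The Interference Channel without Common Information

For $R_0=0$, the six distributions give a statement about the whole region. For $R=(R_1,R_2)$ and $\gamma=(\gamma_1,\gamma_2)$, define the *extremal region*
$$\Gamma(R,\gamma)=\bigcup\big\{\Pi(\mathbf v):\ \mathbf v\text{ is a convex combination of the rows of Table I}\big\}.$$

*Theorem 2:* If $(0,R_1,R_2)\in\mathcal C(W)$, then $\Gamma(R,\gamma)\subseteq\mathcal H(W)$ for some $\gamma_1\in[0,R_2]$ and $\gamma_2\in[0,R_1]$.

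*Proof:* The modification by $\Delta_j$ in Lemma 1 leaves all seven right sides of (3) unchanged. For an admissible triple, the claim therefore follows by time sharing among the six distributions.

In general, take admissible triples tending to $(0,R_1,R_2)$, and pass to a subsequence on which $\gamma$ converges. The rows of Table I then converge. The claim follows from $(\ast)$ and the closedness of $\mathcal H(W)$. ∎

## V. A CLASS OF DETERMINISTIC CHANNELS ATTAINING THE BOUNDS

We now show that Theorem 2 cannot be improved for any value of the four parameters.

*Theorem 3:* Fix $R_1,R_2>0$, $\gamma_1\in[0,R_2]$ and $\gamma_2\in[0,R_1]$. There are channels $W_n$, $n\ge2$, and a constant $C$ such that, for all $n\ge2$ and $k\ge1$:

1. The pair $(R-C/n)^+$ is achievable on $W_n$.
2. Every $r\in\mathcal H_k(W_n)$ satisfies $(r-\epsilon)^+\in\Gamma(R,\gamma)$, where $\epsilon=C(k+\log n)/n$.

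There are also deterministic channels $W_n^{\rm d}$ with the same properties for $k=1$, after all rates are divided by $n$. If $\gamma_2=0$, both families are one-sided.

*Corollary 2:* For every fixed $k$, the constants $1/2$, $1/\varphi$ and $2/3$ of Theorem 1 and Corollary 1 are the largest for which the guarantees hold at $R_0=0$ with $\mathcal H_k$ in place of $\mathcal H$. The constant $1/2$ is optimal even among one-sided channels. For $k=1$, all three are optimal among deterministic channels.

More generally, for every $\mu=(\mu_1,\mu_2)$ with positive entries,
$$\inf_W\frac{\max_{r\in\mathcal H_k(W)}\mu\cdot r}{\max_{(0,R)\in\mathcal C(W)}\mu\cdot R}=\inf_{R,\gamma}\frac{\max_{r\in\Gamma(R,\gamma)}\mu\cdot r}{\mu\cdot R},\tag{10}$$
where the infima are over instances with positive denominator.

### A. The Channels

Call a random variable *$\Lambda$-spread* if none of its values has probability above $1/\Lambda$. The following lemma is proved in the Appendix.

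*Lemma 2:* Let $0\le M<\Lambda$ be integers with $\Lambda\ge2$, and let $\kappa=3\log\Lambda+9$. There is a function $f:\{0,1\}^\Lambda\times\{0,1\}^\Lambda\to\{0,1\}^M$ such that, whenever $Z,Z'$ are independent and $Z'$ is $\Lambda$-spread:

(a) $H(f(Z,Z')|Z')\ge M-\kappa$ if $Z$ is $2^M$-spread;

(b) $H(f(Z,Z')|Z')\ge H(Z)-\kappa$ if $Z$ takes at most $\max\{2^M,\Lambda\}$ values.

Put
$$L=n^2,\qquad N_j=\lceil nR_j\rceil,\qquad M_j=\lfloor n\gamma_j\rfloor,\qquad \Lambda=L\max\{N_1,N_2\}.$$
Then $M_j\le N_{j'}<\Lambda$. Let $f_j$ be given by Lemma 2 with $M=M_j$.

The input of sender $j$ is $X_j=(Z_j,J_j)$. Here $Z_j$ is a list of $L$ words of $N_j$ bits, viewed as a $\Lambda$-bit string by zero padding, and $J_j\in\{1,\dots,L\}$ is an index. The channel $W_n^{\rm d}$ is
$$Y_j=Z_j[J_j]\oplus f_{j'}(Z_{j'},Z_j),\qquad j=1,2,\tag{11}$$
where the value of $f_{j'}$ is padded with zeros to $N_j$ bits.

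The channel $W_n$ acts as $W_n^{\rm d}$ with probability $1/n$. Otherwise it gives an erasure symbol to both receivers. If $\gamma_2=0$, then $M_2=0$ and both channels are one-sided.

*Remark 3:* In (11), the interference word is determined by $(X_j,Y_j)$, as in the deterministic classes solved in [6] and [10]. The only hypothesis dropped is that this word depends on the interfering input alone.

### B. A Bound for Single-Letter Distributions

Write a nonnegative combination of the inequalities (3) as $\mu\cdot r\le\mathbf w\cdot\mathbf v$, with $\mathbf w=(a_1,d_1,e_1,g_1;a_2,d_2,e_2,g_2)$. Each of the seven inequalities, and hence each combination, satisfies
$$\mu_j=a_j+d_j+e_j+g_j,\qquad a_j+e_j=e_{j'}+g_{j'}.\tag{12}$$
Let $|\mathbf w|=\mu_1+\mu_2$. Let $\Phi(\mathbf w)$ be the largest inner product of $\mathbf w$ with a row of Table I.

*Lemma 3:* For $W_n^{\rm d}$, every distribution in $\mathcal P$ and every such $\mathbf w$ satisfy
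$$\mathbf w\cdot\mathbf v\le n\Phi(\mathbf w)+|\mathbf w|\,O(\log n),$$
where the implied constant depends only on $R$.

*Proof:* In this proof, the rows of Table I are evaluated at $(N,M)$ in place of $(R,\gamma)$. Their entries differ from $n$ times the original entries by at most 2. The symbol $\lesssim$ hides an error $O(\log\Lambda)=O(\log n)$ in each information term. Since $\mathbf v$ is an average over the values of $U_0$, we may take $U_0$ constant.

*Step 1: Reduction to three types.* For any integer $m\ge1$, every distribution is a mixture of an $m$-spread distribution and one supported on fewer than $m$ points. To see this, repeatedly subtract the largest possible multiple of the uniform distribution on $m$ points of the remaining support.

Let $m_j=\max\{2^{M_j},\Lambda\}$. For each value of $U_j$, split the conditional law of $Z_j$ in this way with $m=m_j$. Label the first component H. Conditionally on being in the second component, split the law of $Z_j$, now averaged over $U_j$, with $m=\Lambda$. Label the spread part L, and label the remainder by the value of $Z_j$ itself.

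The resulting label $\Theta_j$ can be generated from $(U_j,Z_j)$ with private randomness, and it takes at most $\Lambda+1$ values. Given $\Theta_j$, user $j$ has one of three types:

- **H:** given each value of $U_j$, the list $Z_j$ is $m_j$-spread. In particular, $Z_j$ is $\Lambda$-spread.
- **L:** $Z_j$ is $\Lambda$-spread, and it takes fewer than $m_j$ values given each value of $U_j$.
- **C:** $Z_j$ is constant.

Conditioning on $(\Theta_1,\Theta_2)$ preserves the independence of the senders. It changes each entry of $\mathbf v$ by at most $H(\Theta_1\Theta_2)\le2\log(\Lambda+1)$. So we may assume that each user has one of these types.

*Step 2: A user of type C.* Suppose it is user 2. Then $A_2,D_2\le H(X_2)\le\log L$. Given $J_2$, only $M_1$ bits of $Y_2$ can vary, so $E_2,G_2\le M_1+\log L$. The four terms of receiver 1 are at most $N_1$. Thus $\mathbf v\lesssim$ row 1. If user 1 has type C, then $\mathbf v\lesssim$ row 2.

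*Step 3: No user of type C.* Put
$$h_j=H(Y_{j'}|X_{j'}U_j)=H\big(f_j(Z_j,Z_{j'})\,\big|\,Z_{j'}U_j\big).$$
Each of $A_j,D_j,E_j,G_j$ is an entropy or conditional entropy of $Y_j$, minus $h_{j'}$. Hence
$$A_j,\,D_j,\,E_j,\,G_j\le N_j-h_{j'}.\tag{13}$$
In addition,
$$A_j\le H(X_j|U_j),\qquad E_j\le H(X_j|U_j)+M_{j'}-h_{j'}.\tag{14}$$
Both lists are $\Lambda$-spread, so Lemma 2 applies for each value of $U_j$. It gives
$$M_j\lesssim h_j\quad\text{for type H},\qquad H(X_j|U_j)\lesssim h_j\quad\text{for type L}.$$

If both users have type H, then (13) gives $\mathbf v\lesssim$ row 3.

Suppose user 1 has type L and user 2 has type H. Then $D_1,G_1\lesssim N_1-M_2$ by (13), and $A_1,E_1\lesssim h_1$ by (14). Therefore
$$\mathbf w\cdot\mathbf v\lesssim(d_1+g_1)(N_1-M_2)+\mu_2N_2+(a_1+e_1-\mu_2)h_1 .$$
By (12), $a_1+e_1=e_2+g_2\le\mu_2$. So the right side is at most the value of row 4. The opposite assignment gives row 5.

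If both users have type L, then (13) and (14) give
$$\mathbf w\cdot\mathbf v\lesssim\sum_{j=1}^2\Big[(d_j+g_j)(N_j-h_{j'})+a_jh_j+e_j(h_j+M_{j'}-h_{j'})\Big].$$
The coefficient of $h_j$ is $a_j+e_j-d_{j'}-g_{j'}-e_{j'}$, which equals $-d_{j'}\le0$ by (12). Dropping these terms leaves the value of row 6. ∎

### C. The Proof of Theorem 3

Let $\eta$ be the probability of no erasure, so $\eta=1/n$ for $W_n$ and $\eta=1$ for $W_n^{\rm d}$.

**1) Achievability.** Group the channel uses into blocks of length $L$. In each block, sender $j$ repeats one uniformly distributed list $Z_j$ and sets $J_j=i$ at the $i$th use. The interference word $B_j=f_{j'}(Z_{j'},Z_j)$ is then constant over the block. From $Y_j^L$ and $B_j$ one recovers every unerased word of $Z_j$. Hence
$$I(Z_j;Y_j^L)\ge I(Z_j;Y_j^LB_j)-M_{j'}\ge\eta LN_j-M_{j'} .$$
Independent random coding over these blocks, with interference treated as noise, achieves the rates $\eta N_j-M_{j'}/L$. This proves property 1 for both families.

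**2) The bound on $\mathcal H_k$.** Fix a distribution in $\mathcal P$ for $W_n^{\otimes k}$, with vector $\mathbf v$. Let $\mathbf v_i$ be the vector for $W_n^{\rm d}$ obtained from the same auxiliary variables and the inputs $(X_{1i},X_{2i})$.

The set $\mathcal E$ of unerased positions is independent of the inputs and known to both receivers. Each entry of $\mathbf v$ is therefore an average over $\mathcal E$.

The event $\mathcal E=\{i\}$ has probability at most $\eta$. On this event the entry equals the corresponding entry of $\mathbf v_i$. Indeed, given $(U_0,U_{j'},X_{ji})$, the output $Y_{ji}$ is independent of $(U_j,X_j^k)$.

If $|\mathcal E|\ge2$, the entry is at most $|\mathcal E|N\le|\mathcal E|(|\mathcal E|-1)N$, where $N=\max_jN_j$. Since $\mathbb E[|\mathcal E|(|\mathcal E|-1)]=k(k-1)\eta^2$, Lemma 3 gives
$$\frac1k\,\mathbf w\cdot\mathbf v\le\frac\eta k\sum_{i=1}^k\mathbf w\cdot\mathbf v_i+|\mathbf w|(k-1)\eta^2N\le\Phi(\mathbf w)+|\mathbf w|\,\epsilon',$$
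where $\epsilon'=O((k+\log n)/n)$. Thus every $r\in\mathcal H_k(W_n)$ satisfies
$$\mu\cdot r\le\Phi(\mathbf w)+|\mathbf w|\,\epsilon'\quad\text{for all }\mathbf w.\tag{15}$$
For $r\in\frac1n\mathcal H(W_n^{\rm d})$, inequality (15) is immediate from Lemma 3.

Restrict $\mathbf w$ to convex combinations of the seven inequalities, so that $|\mathbf w|\le3$. By (15) and the minimax theorem, there is one convex combination of the six rows for which $r$ satisfies all of (3) up to $3\epsilon'$. By $(\ast)$, $(r-3\epsilon')^+\in\Gamma(R,\gamma)$. ∎

### D. The Proof of Corollary 2

Every $r\in\Gamma(R,\gamma)$ satisfies $\mu\cdot r\le\Phi(\mathbf w)$. We make three choices of parameters and let $n\to\infty$ in Theorem 3.

*The constant $1/2$.* Take $R=(m,1)$ with $m\ge1$, and $\gamma=(1,0)$. Use the combination
$$\frac{r_1}m+r_2\le\frac1m(G_2+A_1)+\Big(1-\frac1m\Big)D_2 .$$
Row 1 gives $1+1/m$, and every other row gives 1. At $r=R$ the left side is 2. Now let $m\to\infty$.

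*The constant $1/\varphi$.* Take $R=(1,1)$ and $\gamma=(\alpha,\alpha)$. Use
$$r_1+r_2\le\alpha(G_1+A_2)+\alpha(G_2+A_1)+(1-2\alpha)(E_1+E_2).$$
Rows 1, 2, 4 and 5 give $1+\alpha\beta=2\beta$. Row 3 gives $2\beta$, and row 6 gives $4\alpha\beta<2\beta$. Since $R_1+R_2=2$, the ratio is at most $\beta=1/\varphi$.

*The constant $2/3$.* Take $R=(1,2)$ and $\gamma=(1,0)$, and use $r_1+r_2\le G_2+A_1$. Every row gives 2, while $R_1+R_2=3$.

In (10), the inequality $\ge$ follows from Theorem 2 and $\mathcal H\subseteq\mathcal H_k$. The inequality $\le$ follows from Theorem 3. Pairs $R$ with a zero entry can be ignored there, since their ratio is 1. ∎

## VI. CONCLUSIONS

The HK region and its extension to common information admit a converse up to a constant factor on every channel, and the optimal factors are now known. Rate splitting always obtains a fraction $1/\varphi$ of the sum capacity. For the region as a whole, its worst-case guarantee is that of time division, and no fixed number of letters improves either guarantee. The extremal channels have growing alphabets. The best constants for a prescribed alphabet size remain open.

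## APPENDIX: PROOF OF LEMMA 2

Choose $f$ uniformly at random. Fix a set $\mathcal A$ of size $s$ with $\Lambda\le s\le2^M$. For $Z$ uniform on $\mathcal A$, let $H_b$ be the entropy of $f(Z,b)$.

There are $\binom{2^M+s-1}{s}\le(8\cdot2^M/s)^s$ types of length $s$ over $\{0,1\}^M$. A type of entropy $h$ occurs with probability at most $2^{s(h-M)}$. Hence
$$\mathbb E\,2^{s(\log s-H_b)}\le8^s .$$
The variables $H_b$ are independent for distinct $b$. For a set $\mathcal B$ of size $\Lambda$, Markov's inequality gives
$$\Pr\Big\{\frac1\Lambda\sum_{b\in\mathcal B}H_b\le\log s-7\Big\}\le2^{-4s\Lambda}.$$
There are at most $2^{\Lambda(s+\Lambda)}\le2^{2s\Lambda}$ pairs $(\mathcal A,\mathcal B)$ of these sizes, and $\sum_{s\ge\Lambda}2^{-2s\Lambda}<1$. So we can fix an $f$ for which none of these events occurs.

For an integer $s$, every $s$-spread distribution is a mixture of uniform distributions on sets of size $s$. The quantity $H(f(Z,Z')|Z')$ is concave in the law of $Z$ and linear in the law of $Z'$. It is therefore at least $\log s-7-\log\Lambda$ whenever $Z$ is $s$-spread with $s\le2^M$ and $Z'$ is $\Lambda$-spread. For $s<\Lambda$ this bound is trivial.

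Taking $s=\lfloor2^h\rfloor$, we obtain
$$H(f(Z,Z')|Z')\ge h-8-\log\Lambda\quad\text{whenever }\max_zp(z)\le2^{-h}\text{ and }h\le M.\tag{16}$$
For $h<0$ this is trivial. The case $h=M$ proves (a).

Part (b) is trivial if $Z$ takes at most $\Lambda$ values. Suppose that it takes at most $2^M$ values, and let
$$\Theta=\min\{\lfloor-\log p(Z)\rfloor,\,M\},\qquad\text{so that}\quad H(\Theta)\le\log\Lambda .$$
Given $\Theta=\theta$, the variable $Z$ takes at most $2^{\theta+1}$ values. Hence $H(Z)\le\mathbb E\Theta+1+H(\Theta)$.

Each of these values has conditional probability at most $2^{-\theta}/\Pr\{\Theta=\theta\}$. Applying (16) for each $\theta$ and averaging gives
$$H(f(Z,Z')|Z')\ge\mathbb E\Theta-H(\Theta)-8-\log\Lambda\ge H(Z)-9-3\log\Lambda .\qquad∎$$
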